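\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\lnm}{\Lambda_{Q}}
\newcommand{\lrbg}{\Lambda_{\rm RBG}}
\newcommand{\mpl}{M_{\rm P}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Constraints on Ricci-Based Gravity at all orders and with light gravitational states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collider bounds on the non-metricity scale $\lnm$ of Ricci-Based Gravity constrain a single coefficient $\beta$, and they assume that gravity has no new states below collider energies. We address both restrictions under the standard assumptions of unitarity and analyticity, in the limit where gravitons decouple. We show that every analytic Ricci-Based theory other than General Relativity must have $\beta>0$ and $\alpha+\beta>0$, where $\alpha$ is the other quadratic coefficient. This excludes the analytic Palatini $f(R)$ models and all models whose corrections begin at cubic or higher order. We also show that tree-level four-point dispersion relations cannot shrink the closure of this region. We then allow an arbitrary spectrum of light, ghost-free gravitational states and find exactly which collider bounds survive. For Eddington-inspired Born-Infeld gravity, at least one quarter of the long-distance coupling remains at high energies. With published LHC limits as input, this gives $-1.1\times10^{-17}\,\text{m}^5\text{kg}^{-1}\text{s}^{-2}<\kappa\leq0$ for all such extensions.
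\end{abstract}
\maketitle

\section{Introduction}

In General Relativity (GR) the affine connection is fixed by the metric. Metric-affine theories treat the two as independent, so that their relation can be tested. The best understood examples are the Ricci-Based Gravities (RBG), whose Lagrangian is a function of the metric and of the symmetrized Ricci tensor of the connection. They include Palatini $f(R)$ gravity and Eddington-inspired Born-Infeld gravity (EiBI) \cite{Banados,Review}. They propagate only a massless graviton, and can be rewritten as GR with additional interactions among the matter fields \cite{Review,Mapping}.

Particle physics is sensitive to these interactions. This was first seen for Palatini $f(R)$ models \cite{Flanagan,Iglesias} and was revisited in \cite{Ventagli}. For a general RBG the leading interactions depend on a scale $\lnm$ and two numbers $\alpha$ and $\beta$, and Bhabha scattering gives $|\beta|^{-1/4}\lnm\gtrsim0.6$ TeV \cite{Latorre}. Delhom, Miralles and Pe\~nuelas \cite{DMP} extended the analysis to other spins. From Compton scattering they obtained $0.39$ TeV for $\beta<0$ and $0.61$ TeV for $\beta>0$, and hence $|\kappa|<3.5\times10^{-14}\,\text{m}^5\text{kg}^{-1}\text{s}^{-2}$ for EiBI. Light-by-light scattering later gave $\lnm\gtrsim120$ GeV \cite{BDOO}. That work also estimated that the LHC should reach $1$--$10$ TeV, and suggested that positivity could fix the sign of the EiBI parameter. The operator associated with $\alpha$ has been bounded separately, in the context of $f(R,T)$ gravity \cite{Lacombe}.

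The bounds on $\lnm$ have two limitations that better data in the same channels would not remove. First, they are empty if $\beta=0$, which leaves out an infinite-dimensional family of theories. Second, they can be applied to stars or cosmology only if the couplings measured there equal those measured at colliders. This is a strong assumption. For $\lnm=1$ TeV the mass scale in the gravitational action is $\lnm^2/\mpl\simeq0.4$ meV. If the contact interactions came from the exchange of states of that mass, they would be absent at a collider.

The purpose of this work is to overcome both limitations. We prove that GR is the only RBG with $\beta=0$ that is compatible with a unitary, analytic S-matrix. We then determine how much of $\beta$ can be hidden from colliders by light gravitational states. For EiBI the answer is three quarters.

Our tools are known. The forward sum rule is that of \cite{Adams}, and its combination with low-energy cross sections follows \cite{NRT,Beyond}. The non-strict inequalities $\beta\geq0$ and $\alpha+\beta\geq0$ are special cases of the positivity bounds on four-Higgs operators \cite{BiZhangZhou,RemmenRodd}. Exchange amplitudes were used to test the optimality of such bounds in \cite{Extremal}. The spectral decomposition of the interaction between two stress-energy tensors goes back to \cite{vDVZ}, and de Rham and Tolley \cite{Speed} used it to constrain the signs of curvature-squared terms. Our contributions are the all-orders statement, the explicit amplitudes for arbitrary matter of spin up to one, and the relation between long-distance and collider couplings.

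In Sec.~\ref{sec:RBG} we obtain the leading interaction of any RBG. In Sec.~\ref{sec:int} we derive the three results just described. In Sec.~\ref{sec:obs} we combine them with published LHC limits.

\section{Ricci-Based Gravities in the Einstein frame}\label{sec:RBG}

We use signature $(-,+,+,+)$, the reduced Planck mass $\mpl$, and $\sqrt{-g}\,T^{\mu\nu}=2\,\delta S_m/\delta g_{\mu\nu}$. An RBG with minimally coupled matter has the action
\begin{equation}\label{action}
S=\frac{\lnm^4}{2}\int d^4x\sqrt{-g}\,f\!\left(\frac{g^{\mu\rho}R_{(\rho\nu)}(\Gamma)}{\lrbg^2}\right)+S_m,\qquad \lnm^2=\mpl\lrbg .
\end{equation}
Here $f$ is a Lorentz-invariant function of a $4\times4$ matrix $x$, analytic at $x=0$. Neglecting the cosmological constant and requiring a GR limit, we have
\begin{equation}\label{series}
f(x)=\tr x+\sum_{n\geq2}f_n(x),\qquad f_2(x)=\frac{\alpha}{2}(\tr x)^2+\frac{\beta}{2}\tr x^2 ,
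\end{equation}
with $f_n$ a homogeneous polynomial of degree $n$. The theory is GR when all the $f_n$ vanish. We will often use the dimensionful couplings
\begin{equation}
a=\alpha/\lnm^4,\qquad b=\beta/\lnm^4 .
\end{equation}

To reach the Einstein frame \cite{Review,Mapping}, introduce a symmetric tensor $\Sigma_{\mu\nu}$ and a Lagrange multiplier $\sqrt{-q}\,q^{\mu\nu}$:
\begin{equation}\label{lifted}
S=\frac{\mpl^2}{2}\int d^4x\sqrt{-q}\,q^{\mu\nu}R_{\mu\nu}(\Gamma)+\frac{\lnm^4}{2}\int d^4x\left[\sqrt{-g}\,f(g^{-1}\Sigma)-\sqrt{-q}\,q^{\mu\nu}\Sigma_{\mu\nu}\right]+S_m .
\end{equation}
The multiplier sets $\Sigma_{\mu\nu}=R_{(\mu\nu)}/\lrbg^2$, which returns \eqref{action}. No condition on the Hessian of $f$ is needed. The connection equation makes $\Gamma$ the Levi-Civita connection of $q_{\mu\nu}$, up to a projective mode and a fermion-induced torsion of order $\mpl^{-2}$.

We now take $\mpl\to\infty$ at fixed $\lnm$, so that $q_{\mu\nu}=\eta_{\mu\nu}$. Write $g=\eta+h$, and let a bar denote trace reversal, $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12\eta_{\mu\nu}h^\rho{}_\rho$, which is its own inverse. The Lagrangian density becomes
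\begin{equation}\label{aux}
\lag=\lag_m(g)+\frac{\lnm^4}{2}\Big[\big(\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}\big)\Sigma_{\mu\nu}+\sqrt{-g}\sum_{n\geq2}f_n(g^{-1}\Sigma)\Big],
\end{equation}
where $\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}=-\bar h^{\mu\nu}+\cO(h^2)$ and $\lag_m(g)=\lag_m(\eta)+\frac12h_{\mu\nu}T^{\mu\nu}+\cO(h^2)$.

For scalars and vectors, $h$ and $\Sigma$ appear algebraically. The pairing $\bar h^{\mu\nu}\Sigma_{\mu\nu}$ is non-degenerate, so the implicit function theorem gives a unique analytic solution that vanishes in vacuum. This is the branch connected to GR. Let $f_n$ be the first non-zero term of the sum in \eqref{series}, and let $\varepsilon$ count powers of $\lnm^{-4}$. The equations for $h$ and $\Sigma$ give, respectively,
\begin{equation}\label{sol}
\Sigma_{\mu\nu}=\frac{\bar T_{\mu\nu}}{\lnm^4}+\cO(\varepsilon^n),\qquad \bar h^{\mu\nu}=\frac{\partial f_n}{\partial\Sigma_{\mu\nu}}+\cO(\varepsilon^n).
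\end{equation}
Thus $h=\cO(\varepsilon^{n-1})$. In $\lag/\lnm^4$, the term $\frac12h_{\mu\nu}(T^{\mu\nu}/\lnm^4-\bar\Sigma^{\mu\nu})$ and all other terms containing $h$ are then $\cO(\varepsilon^{2n-1})$. Since $2n-1\geq n+1$,
\begin{equation}\label{leading}
\lag=\lag_m(\eta)+\frac{\lnm^4}{2}\left[f_n\!\left(\bar T/\lnm^4\right)+\cO(\varepsilon^{n+1})\right].
\end{equation}

For $n=2$, Eqs.~\eqref{sol} and \eqref{leading} read
\begin{align}
g_{\mu\nu}&=\eta_{\mu\nu}+a\,T\eta_{\mu\nu}+b\,T_{\mu\nu}+\cO(\lnm^{-8}),\label{metric}\\
\lag&=\lag_m(\eta)+\frac14\left(a\,T^2+b\,T_{\mu\nu}T^{\mu\nu}\right)+\cO(\lnm^{-8}).\label{dim8}
\end{align}
These two equations use only the linear coupling of matter to $h$, so they also hold for fermions. Equation \eqref{metric} shows that $\alpha$ and $\beta$ are the coefficients defined in \cite{Latorre,DMP}, which determine the non-metricity $Q_{\lambda\mu\nu}=-\nabla_\lambda g_{\mu\nu}$.\footnote{Substituting \eqref{metric} in the matter action alone gives twice the interaction \eqref{dim8}, because the gravitational action cancels half of it. Our four-photon vertex is accordingly half of that in \cite{DMP}, and it agrees with the exact map from EiBI to Born-Infeld electrodynamics, $\lnm^4=2M_{\rm BI}^4$ \cite{BDOO}. Our photon-fermion vertex has a coefficient of magnitude $|b|/4$, compared with $9|b|/4$ in \cite{DMP}. We compare with the numbers published there, which understates the improvement.}

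\section{Consistency of the effective interactions in RBG theories}\label{sec:int}

\subsection{Sum rules and the theories with $\beta=0$}\label{sec:rigid}

Let us couple the RBG to four massless real scalars $\phi^A$. This is the Higgs doublet with its Standard Model (SM) couplings switched off. For these fields $\bar T_{\mu\nu}=X_{\mu\nu}\equiv\sum_A\partial_\mu\phi^A\partial_\nu\phi^A$.

We call the RBG \emph{admissible} if, in the limit $\mpl\to\infty$, this system is the low-energy limit of a unitary, Poincar\'e-invariant S-matrix with the following properties.
\begin{itemize}
\item[A1)] Its low-energy expansion is generated by \eqref{aux}, plus arbitrary shift-symmetric operators with more derivatives than fields.
\item[A2)] The forward elastic amplitudes $A(s)=\cM(s,t=0)$ are analytic for ${\rm Im}\,s>0$ and obey the crossing relation $A(-s^*)=A(s)^*$.
\item[A3)] $A(s)/s^2\to0$ as $|s|\to\infty$ in the upper half-plane.
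\end{itemize}
Conditions A2 and A3 are the usual expression of causality and locality \cite{Adams}. The high-energy theory need not be weakly coupled.

Consider a diagram with $N$ external legs and $L$ loops, whose vertices have $n_i$ fields and $d_i$ derivatives. In dimensional regularization it scales, up to logarithms, as
\begin{equation}\label{counting}
E^{\,N+4L+\sum_i(d_i-n_i)} .
\end{equation}
The term of order $E^N$ in an $N$-point amplitude is therefore exactly the tree amplitude of the RBG. For four legs, \eqref{dim8} gives
\begin{equation}\label{scalaramps}
\cM_{12\to12}=\frac b4(s^2+u^2)+\frac a2t^2,\qquad \cM_{11\to11}=\frac{a+b}{2}(s^2+t^2+u^2).
\end{equation}

Suppose that $A(s)=cs^2+o(s^2)$ near the origin, and integrate $A(s)/s^3$ around the upper half-plane. The large arc vanishes by A3, and a small arc above the origin gives $-i\pi c$. By A2 the real axis gives $2i\int_0^\infty ds\,{\rm Im}A/s^3$. The optical theorem, ${\rm Im}A=s\,\sigma$, then yields
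\begin{equation}\label{sumrules}
b=\frac4\pi\int_0^\infty\frac{ds}{s^2}\,\sigma_{12}(s),\qquad a+b=\frac2\pi\int_0^\infty\frac{ds}{s^2}\,\sigma_{11}(s),
\end{equation}
where $\sigma_{AB}$ is the total cross section for $\phi^A\phi^B$.

The total cross section includes final states of every multiplicity. The first sum rule therefore ties $\beta$ to all the $f_n$, provided that none of them drops out on shell. Non-zero operators often do drop out, through integrations by parts or the field equations, so this has to be proved.

Let the first non-zero term be $f_n$, with $n\geq3$. Put $v^A_\mu=\partial_\mu\phi^A$ and $P(v)=f_n(\eta^{-1}X)$. By \eqref{leading} there are no vertices with fewer than $2n$ legs. Up to a non-zero constant, the $2n$-point tree amplitude is then the multilinear form
\begin{equation}\label{vertex}
V_{A_1\dots A_{2n}}(k_1,\dots,k_{2n})=\prod_{i=1}^{2n}\Big(k_{i\mu}\frac{\partial}{\partial v^{A_i}_\mu}\Big)P ,
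\end{equation}
evaluated on null momenta that add up to zero. We show in three steps that it does not vanish for some process with initial state $\phi^1\phi^2$.

\begin{itemize}
\item[1)] \emph{$P$ is not the zero polynomial.} Since $v$ is an arbitrary real $4\times4$ matrix, $X=v^{\rm T}v$ takes every positive-definite value. These values form an open set of symmetric matrices, on which the non-zero polynomial $f_n(\eta^{-1}X)$ cannot vanish identically.

\item[2)] \emph{Some form \eqref{vertex} with $A_1=1$ and $A_2=2$ is non-zero.} Otherwise $\partial^2P/\partial v^1_\mu\partial v^2_\nu=0$, and by permutation symmetry the same holds for any two different species. Then $P$ is a sum of functions of a single $v^A$, and Lorentz invariance gives $P=C\sum_A(v^A\cdot v^A)^n$. Now take $v^1=e\cos\vartheta$, $v^2=e\sin\vartheta$ and $v^3=v^4=0$, with $e\cdot e=1$. The matrix $X$ does not depend on $\vartheta$, so $C(\cos^{2n}\vartheta+\sin^{2n}\vartheta)$ is constant. This forces $C=0$, which contradicts step 1.

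\item[3)] \emph{A non-zero multilinear form $V$ cannot vanish on all physical $2\to2n-2$ configurations.} Write $k_i=\omega_i(1,\mathbf n_i)$, with $\mathbf n_i\in S^2$, $\omega_1,\omega_2>0$ and the other $\omega_i<0$. By multilinearity,
\[
V=\omega_1\cdots\omega_{2n}\,W(\mathbf n_1,\dots,\mathbf n_{2n}),
\]
with $W$ real-analytic. There are at least four outgoing particles, so we can choose a non-coplanar physical configuration. Four of its momenta are linearly independent. After any small change of all the directions $\mathbf n_i$, momentum conservation can be restored by a small change of those four $\omega_i$, which keep their signs. If $V$ vanished on all physical configurations, $W$ would thus vanish on an open subset of the connected manifold $(S^2)^{2n}$, and hence everywhere. Null vectors span Minkowski space, so this would give $V=0$.
\end{itemize}

By continuity $V\neq0$ on an open region of phase space. By \eqref{counting}, loops and higher-derivative operators cannot cancel it at low energy. Hence $\sigma_{12}>0$ for all sufficiently small $s>0$.

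We can now return to \eqref{sumrules}, which gives $b\geq0$ and $a+b\geq0$. If $b=0$, then $\sigma_{12}$ vanishes almost everywhere. The elastic amplitude in \eqref{scalaramps} then requires $a=0$, and the argument above shows that there is no first non-zero $f_n$ with $n\geq3$. Analyticity leaves $f=\tr x$. If instead $a+b=0$, then $\sigma_{11}$ vanishes, and so does $\cM_{11\to22}=\frac b4(t^2+u^2)+\frac a2s^2$ at every angle. This gives $b=0$, which is the previous case. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{An admissible RBG is either exactly GR or satisfies}
\begin{equation}\label{cone}
\beta>0,\qquad\alpha+\beta>0 .
\end{equation}

In particular, no non-linear Palatini $f(R)$ theory of the form \eqref{series} is admissible. Neither is any RBG whose corrections begin at cubic or higher order. For the determinantal Lagrangians \cite{Odintsov}
\begin{equation}\label{detfamily}
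\frac{\mpl^2}{2p\epsilon}\left[\det\big(\delta^\mu_\nu+\epsilon g^{\mu\rho}R_{(\rho\nu)}\big)^p-1\right],\qquad b=-\frac{\epsilon}{\mpl^2},\qquad a=-p\,b,
\end{equation}
admissibility requires $\epsilon<0$ and $p<1$. EiBI is the case $p=1/2$.

The required $\beta$ need not be of order one. Keeping only the elastic cross section below an energy $E$ at which \eqref{scalaramps} is accurate, the first sum rule gives
\begin{equation}\label{loop}
b\;\geq\;\frac4\pi\int_0^{E^2}\frac{ds}{s^2}\,\sigma^{\rm el}_{12}\;\simeq\;\frac{E^4}{960\pi^2}\left(6a^2+11ab+14b^2\right).
\end{equation}
An $f(R)$ model can satisfy this if a Ricci-squared term of one-loop size is added. What Result 1 forbids is to set that term to zero.

\subsection{Optimality for matter of spin 0, 1/2 and 1}\label{sec:opt}

The operator \eqref{dim8} couples all species with the same two coefficients. One might therefore hope for stronger conditions from superpositions of species, or from dispersion relations at $t\neq0$. We now show that this does not happen at tree level. Consider any number of massless real scalars, Weyl fermions and vectors, with no other interactions.

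For two different species with helicities $h$ and $h'$, the elastic amplitude is
\begin{equation}\label{ampK}
\cM_{hh'}=\frac b2K_{hh'}+\frac{a+b}{2}\,t^2\delta_{h0}\delta_{h'0},\qquad K_{hh'}=T_{\mu\nu}T'^{\mu\nu}-TT'.
\end{equation}
Here $T_{\mu\nu}$ and $T'_{\mu\nu}$ are one-particle matrix elements. They conserve helicity, and their trace is $-t$ for scalars and zero otherwise.

The function $K_{00}$ follows from \eqref{scalaramps}. In the other cases one tensor is traceless, so $K_{hh'}$ is a pure spin-2 wave in the $t$-channel. It is thus proportional to $t^2d^2_{2h,2h'}(\theta_t)$, where $d^J$ is a Wigner function and $\cos\theta_t=(u-s)/t$. In the forward limit $T_{\mu\nu}=2p_\mu p_\nu$, which fixes the normalization $K_{hh'}\to s^2$.

Let $\theta$ be the $s$-channel scattering angle and $w=\sqrt{-su}=s\cos(\theta/2)$, which changes sign under the crossing $s\leftrightarrow u$. The resulting amplitudes are listed in the second column below:
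\begin{equation}\label{table}
\begin{array}{c|c|c|c}
(h,h')&K_{hh'}(s,u)&k_{hh'}(s,u)&k_{h,-h'}(s,u)\\ \hline
(1,1)&s^2&s^2&0\\
(1,\tfrac12)&sw&sw&0\\
(1,0)&w^2&w^2/2&w^2/2\\
(\tfrac12,\tfrac12)&(s^2+3w^2)/4&s^2/4&3w^2/4\\
(\tfrac12,0)&w(s-u)/2&sw/2&sw/2\\
(0,0)&-su-t^2/2&s(t-u)/2&s(t-u)/2
\end{array}
\end{equation}
The other cases follow from parity, exchange of the two species, and $K_{h,-h'}(s,u)=K_{hh'}(u,s)$. The last two columns define functions $k$ such that, in every row,
\begin{equation}\label{split}
K_{hh'}(s,u)=k_{hh'}(s,u)+k_{h,-h'}(u,s).
\end{equation}
Each $k_{hh'}$ is a single $s$-channel partial wave of helicity $h-h'$ with a non-negative coefficient, because
\begin{equation}\label{waves}
s^2=s^2d^0_{00},\qquad sw=s^2d^{1/2}_{\frac12\frac12},\qquad w^2=s^2d^1_{11},\qquad s(t-u)=s^2d^1_{00}.
\end{equation}

For any mass $M$, define
\begin{equation}\label{UV}
\widehat\cM_{hh'}=\frac b2\left[\frac{k_{hh'}(s,u)}{1-s/M^2}+\frac{k_{h,-h'}(u,s)}{1-u/M^2}\right]+\frac{a+b}{2}\,\frac{t^2\,\delta_{h0}\delta_{h'0}}{1-t/M^2}.
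\end{equation}
A general four-point amplitude of \eqref{dim8} is the sum of \eqref{ampK}, with Fermi signs, over the ways of grouping the legs into two pairs, each of a single species. We define $\widehat\cM$ for all processes by the same sum applied to \eqref{UV}. It is crossing symmetric by construction, and by \eqref{split} it reduces to the RBG amplitude at low energy. Its only dynamical singularities are simple poles at $M^2$. When any one Mandelstam variable is held fixed, it grows at most linearly in the others.

It remains to check positivity of the coefficient of $1/(M^2-s)$. The grouping $(13)(24)$ contributes $bM^2k_{hh'}/2$. This kernel is diagonal in species and helicities, and by \eqref{waves} it is positive semidefinite for $b\geq0$. The grouping $(14)(23)$ gives its image under exchange. Their sum is twice the same kernel restricted to states with the correct statistics, and is again positive semidefinite. The grouping $(12)(34)$ has an $s$-channel pole only for $\phi^A\phi^B\to\phi^C\phi^D$. Its coefficient is $(a+b)M^6\delta^{AB}\delta^{CD}/2$, which is positive semidefinite for $a+b\geq0$. Conversely, the sum rules \eqref{sumrules} impose both inequalities as soon as there are two scalars.

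\medskip\noindent\textbf{Result 2.} \emph{Take any massless matter content of spin at most one with at least two real scalars, such as that of the SM. The amplitudes of \eqref{dim8} are the low-energy limit of crossing-symmetric meromorphic amplitudes, with positive residues and growth $o(s^2)$ at fixed $t$, if and only if $\beta\geq0$ and $\alpha+\beta\geq0$.}
\medskip

The amplitudes \eqref{UV} are not a complete high-energy theory. They show that tree-level four-point dispersion relations with two subtractions exclude nothing more. In particular, they cannot exclude EiBI with $\beta>0$. The boundary of the region is removed by the cross sections used in Sec.~\ref{sec:rigid}, which are loop effects in the elastic amplitude.

\subsection{Additional light gravitational states}\label{sec:light}

Suppose now that the RBG describes gravity only at long distances. We allow the full gravitational sector to contain any further fields, for example scalars, a Kaluza-Klein tower or a propagating connection. We assume that matter couples to this sector only through $g_{\mu\nu}$, that the sector has a Poincar\'e-invariant vacuum without ghosts or tachyons, and that single exchange describes the interaction between two sources.

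Two conserved symmetric tensors admit only two Lorentz-invariant contractions. The exchange amplitude is therefore
\begin{equation}\label{exchange}
\cM=\frac{T_{\mu\nu}T'^{\mu\nu}-\frac12TT'}{-\mpl^2\,t}+D_2(t)\Big(T_{\mu\nu}T'^{\mu\nu}-\frac13TT'\Big)+D_0(t)\,TT' .
\end{equation}
The first term is the massless graviton. Matching the rest to \eqref{dim8} at long distances gives
\begin{equation}\label{match}
D_2(0)=\frac b2,\qquad D_0(0)=\frac{3a+b}{6}.
\end{equation}
For timelike momentum transfer, conservation gives $T_{0\mu}=0$ in the rest frame. Setting $T'=T^*$, the structure multiplying $D_2$ is the squared norm of the traceless part of $T_{ij}$, and the one multiplying $D_0$ is $|T_{ii}|^2$. These two parts can be chosen independently. Without ghosts the probability of producing states is non-negative for every source, so both spectral measures $d\rho_J={\rm Im}D_J(m^2)\,dm^2/\pi$ are non-negative \cite{vDVZ,Speed}.

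This already restricts EiBI, for which $D_0(0)=-D_2(0)/6$. One of these two numbers is negative for either sign of $b$. If the $D_J$ obey dispersion relations with at most one subtraction, then
\begin{equation}\label{monotone}
D_J(-Q^2)=D_J(0)-Q^2\int\frac{d\rho_J}{m^2(m^2+Q^2)}\leq D_J(0).
\end{equation}
The negative form factor can only grow in magnitude with $Q^2$. No such spectrum can make the EiBI interaction disappear at short distances.

To find what remains of the measured coupling $b$, let $E$ be the energy of the experiment. We assume that the new states are either light, with $0<m_0\leq m\leq m_*\ll E$, or much heavier than $E$. As in any contact-interaction analysis, heavy states and local terms are represented by constants:
\begin{equation}\label{spectral}
D_2(t)=\frac{b_c}{2}+\int_{m_0^2}^{m_*^2}\frac{d\rho_2}{m^2-t},\qquad D_0(t)=\frac{3a_c+b_c}{6}+\int_{m_0^2}^{m_*^2}\frac{d\rho_0}{m^2-t}.
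\end{equation}
The couplings $(a,b)$ apply at distances much larger than $1/m_0$. With $I_J=\int d\rho_J/m^2\geq0$ taken over the light states, Eq.~\eqref{match} becomes
\begin{equation}\label{shift}
b=b_c+2I_2,\qquad 3a+b=3a_c+b_c+6I_0 .
\end{equation}

For $|t|>m_*^2$ the integrals in \eqref{spectral} are bounded in magnitude by $I_Jm_*^2/(|t|-m_*^2)$. The squared couplings of the light states add up to $\int d\rho_J\leq m_*^2I_J$. Thus the light states decouple as $m_*/E\to0$ at fixed $I_J$, just as the graviton does when $\mpl\to\infty$. The experiment sees \eqref{dim8} with couplings $(a_c,b_c)$.

We require the matter theory left in this limit to be unitary and to obey A2 and A3. Then \eqref{sumrules} gives $b_c\geq0$ and $a_c+b_c\geq0$. Together with \eqref{shift}, this implies $b\geq b_c$ and
\begin{equation}
3a+b\;\geq\;3a_c+b_c\;=\;3(a_c+b_c)-2b_c\;\geq\;-2b_c .
\end{equation}
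Conversely, take any $b_c\geq0$ that obeys these two inequalities, and choose
\begin{equation}
a_c=-b_c,\qquad I_2=\frac{b-b_c}{2},\qquad I_0=\frac{3a+b+2b_c}{6}.
\end{equation}
Both $I_J$ are non-negative, so they can be supplied by one Fierz-Pauli field and one scalar. The pair $(a_c,b_c)$ is allowed by Result 2.

\medskip\noindent\textbf{Result 3.} \emph{Under these assumptions, the coupling $b_c$ seen at colliders and the long-distance couplings $(a,b)$ obey}
\begin{equation}\label{interval}
\max\Big\{0,\,-\frac{3a+b}{2}\Big\}\;\leq\;b_c\;\leq\;b .
\end{equation}
\emph{Every value in this interval is attained at the level of tree-level four-point amplitudes.}
\medskip

The space of long-distance couplings thus splits into three regions.
\begin{itemize}
\item[1)] If $\beta<0$ or $\alpha+\beta<0$, the interval is empty. Light states cannot make the theory consistent.
\item[2)] If $\beta>0$ and $-\beta\leq\alpha<-\beta/3$, an experimental limit $b_c<B$ implies
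\begin{equation}\label{robust}
b<\frac{2\beta}{|3\alpha+\beta|}\,B
\end{equation}
for every light spectrum, and the factor is optimal. For the family \eqref{detfamily} this covers $1/3<p\leq1$, with factor $2/(3p-1)$. For EiBI the factor is $4$.
\item[3)] If $\beta\geq0$ and $\alpha\geq-\beta/3$, one can take $a_c=b_c=0$. At the level of single exchange, colliders then give no bound that is independent of the light spectrum.
\end{itemize}

\section{Observational constraints}\label{sec:obs}

Results 1--3 were derived without SM interactions and with gravitons decoupled. In applying them to data we use only the non-strict inequalities, and we neglect SM loops in the sum rules, as is customary \cite{BiZhangZhou,RemmenRodd}. We also neglect gravitational corrections. These are expected to be of order $1/(\mpl^2M^2)$, up to an infrared logarithm, where $M$ is the scale of the heavy states \cite{Alberte,Sharp}.

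\subsection{Constraints on generic RBGs}

We need limits on $a_c$ and $b_c$ as input. They follow from published searches by a change of normalization, and we claim no novelty for that step.

The traces of the stress-energy tensors vanish at tree level in $q\bar q,\,gg\to\gamma\gamma$, so these processes depend only on $b_c$. The same operator describes virtual graviton exchange in models with large extra dimensions, with an amplitude of magnitude $4\pi|\eta_G|\,T_{\mu\nu}T'^{\mu\nu}$ \cite{GRW,CheungLandsberg}. In the experimental convention, $\eta_G>0$ means constructive interference. To fix the relative sign, add the $(1,\frac12)$ entry of \eqref{table} to the Compton amplitude $-2e_q^2s/w$ of a quark of charge $e_q$. The sum is $-(2s/w)(e_q^2+b_csu/4)$. After crossing to $q\bar q\to\gamma\gamma$ the bracket becomes $e_q^2+b_ctu/4$, with $tu>0$. Hence $b_c=8\pi\eta_G$.

At 95\% CL, CMS \cite{CMSdiphoton} finds $M_S>9.3$ TeV for $\eta_G=1/M_S^4$, and $M_S>7.1$ TeV for $\eta_G=-2/(\pi M_S^4)$. Therefore
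\begin{equation}\label{binput}
-6.3\times10^{-3}\ \text{TeV}^{-4}<b_c<3.4\times10^{-3}\ \text{TeV}^{-4}.
\end{equation}

The coupling $a_c$ enters vector boson scattering, as noted in \cite{Lacombe}. The Higgs kinetic term contributes $-2D_\mu H^\dagger D^\mu H$ to $T$. Equation \eqref{dim8} thus contains the operator $\cO_{S1}=(D_\mu H^\dagger D^\mu H)^2$ with coefficient $a_c$. The other terms in $T$ either vanish by the field equations of the light fermions or are at least quadratic in the physical Higgs field. They do not contribute to $qq\to qqVV$ at tree level. Neglecting $b_c$, which is a thousand times more constrained, the 95\% CL limit of \cite{CMSVBS} reads
\begin{equation}\label{ainput}
|a_c|<3.4\ \text{TeV}^{-4}.
\end{equation}
This limit is not unitarized, and a recent ATLAS combination finds no unitarized interval for $\cO_{S1}$ \cite{ATLAS}. It should be regarded as indicative.

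For an RBG with no additional light states, $(a,b)=(a_c,b_c)$, and the allowed region is bounded:
\begin{equation}\label{region}
0\leq\frac{\beta}{\lnm^4}<3.4\times10^{-3}\ \text{TeV}^{-4},\qquad-\frac{\beta}{\lnm^4}\leq\frac{\alpha}{\lnm^4}<3.4\ \text{TeV}^{-4}.
\end{equation}
Only the last inequality uses \eqref{ainput}. By comparison, the limits of \cite{Latorre,DMP} leave an infinite strip in this plane.

\subsection{Eddington-inspired Born-Infeld gravity and its extensions}

In EiBI, $\beta=\pm1$ and $\alpha=-\beta/2$. We keep the normalization of \cite{DMP}, in which
\begin{equation}
\kappa=-2c^7\hbar^3\,b=-7.7\times10^{-16}\left(b\times\text{TeV}^4\right)\text{m}^5\text{kg}^{-1}\text{s}^{-2}.
\end{equation}
Consider any theory of the class defined in Sec.~\ref{sec:light} that reduces to EiBI at long distances. Result 3 gives $b/4\leq b_c\leq b$. Combining this with \eqref{binput}, we find $0\leq b<1.4\times10^{-2}\ \text{TeV}^{-4}$, that is,
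\begin{equation}\label{final}
\lnm>2.9\ \text{TeV},\qquad-1.1\times10^{-17}\ \text{m}^5\text{kg}^{-1}\text{s}^{-2}<\kappa\leq0 .
\end{equation}
This holds for any number of light states, with any couplings within that class, as long as their masses lie well below the $500$ GeV threshold of the diphoton search.

The limits of \cite{DMP} are $3.5\times10^{-14}$ for $\kappa>0$ and $5.5\times10^{-15}$ for $\kappa<0$, in the same units, and they assume that no such states exist. Equation \eqref{final} removes the first sign and is about $500$ times stronger for the second. The numerical gain comes from the LHC input. The extension to theories with light states comes from Result 3.

A two-sided bound survives even if A2 and A3 are abandoned, because \eqref{shift} uses only the absence of ghosts. From $b\geq b_c$ and \eqref{binput} we get $\kappa<4.9\times10^{-18}\,\text{m}^5\text{kg}^{-1}\text{s}^{-2}$. From $-b/2\geq3a_c+b_c$ we get $b<21\ \text{TeV}^{-4}$, or $\kappa>-1.7\times10^{-14}\,\text{m}^5\text{kg}^{-1}\text{s}^{-2}$. This last limit inherits the caveat on \eqref{ainput}.

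\section{Outlook}

We have shown that the coefficient $\beta$ probed by Bhabha, Compton and light-by-light scattering plays a special role in the RBG family. It equals a positive integral of a total cross section, to which the first correction to GR always contributes, whatever its order. An admissible RBG with $\beta=0$ is therefore GR. We have also shown that collider bounds constrain the long-distance theory independently of the light gravitational spectrum precisely when $3\alpha+\beta<0$. EiBI lies in this region, and any future limit on $b_c$ will bound its long-distance coupling with a loss of at most a factor of four.

Several cases remain open. Result 1 does not cover Lagrangians that are non-analytic at zero curvature, or branches disconnected from GR. Result 3 does not cover non-linear screening, or gravitational states with masses inside the range probed by the experiment, which would call for a resonance search. Finally, Result 2 concerns four-point amplitudes only. Higher-point consistency conditions could still exclude the surviving sign of EiBI, and it would be interesting to know whether they do.

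\end{document}
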